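# A short derivation of the general Nth order integrals of the motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of the theorem of Post and Winternitz on the form and the determining equations of an Nth order quantum integral of the motion in the Euclidean plane. It rests on the fact that a self-adjoint differential operator vanishes once the real parts of its coefficients do. The determining equations, with all their quantum corrections, are then the real part of a single instance of the Leibniz rule. The classical theorem is proved as well, and a misprint in the quantum corrections is corrected.

## 1. Introduction

The aim of this article is to simplify the proof of the main result of Post and Winternitz [1], which describes the integrals of arbitrary order $N\ge1$ of the Hamiltonian

$$H=p_1^2+p_2^2+V(x,y).\tag{1}$$

All functions of $(x,y)$ are smooth on a connected open subset of the plane, and $V$ is real. We put $L_3=xp_2-yp_1$, $\nabla=(\partial_x,\partial_y)$ and $\Delta=\partial_x^2+\partial_y^2$.

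A classical integral is a real polynomial in $p=(p_1,p_2)$, with coefficients depending on $(x,y)$, that Poisson commutes with $H$. In quantum mechanics $p$ is replaced by $\hat p=-i\hbar\nabla$, and an integral is a differential operator commuting with $H$. The number $\hbar>0$ is fixed, and all functions may depend on it. Adjoints are formal, and $\{A,B\}=AB+BA$.

Higher order integrals are central to the classification of superintegrable systems [2–5]. Their general form is given by Theorem 1 of [1] in the classical case and by Theorem 2 of [1] in the quantum case. The original quantum proof uses three lemmas and two multi-index recursions. The first recursion converts commutators into anticommutators. The second shows that half of the equations contained in $[H,X]=0$ follow from the others. The evaluation of the quantum corrections and the general solution of the leading equations are stated without details.

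The closest alternative is Weyl ordering. Hietarinta [6] used it through the Moyal bracket, and Nikitin [7] used nested anticommutators to obtain determining equations and the separation of parities in every order and dimension. These are different equations for different unknowns. Recovering the theorem of [1] from them takes two further changes of ordering.

The proof below needs neither recursion, no Moyal product and no passage through Weyl ordering. It also supplies the two calculations omitted in [1]. The use of the adjoint and of time reversal is taken from [1], as is the insight that skew-adjointness of $[H,X]$ makes half of the equations redundant. Symbols and the Leibniz rule are standard (see e.g. [8]), and the description of the leading terms is a known fact about Killing tensors [9]. The simplification comes from replacing each recursion by an inspection of leading terms (Lemmas 1 and 2), and from recognizing the equations of [1] as the real part of one symbol.

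Section 2 treats classical integrals and Section 3 quantum ones. These two sections contain the complete proof and use no outside results. Section 4 works out two special cases, Section 5 makes the comparison with Weyl ordering, and Section 6 concludes.

## 2. Classical integrals of order N

Throughout, $f_{j,k}=0$ unless $k\ge0$ and $0\le j\le N-k$. Determining equations are indexed by

$$0\le \ell\le\lfloor (N+1)/2\rfloor,\qquad 0\le j\le N+1-2\ell .$$

**Theorem 1** ([1]). *Up to an integral of lower order, a classical integral of order $N$ is a polynomial*

$$F=\sum_{\ell=0}^{\lfloor N/2\rfloor}\sum_{j=0}^{N-2\ell}f_{j,2\ell}\,p_1^jp_2^{N-2\ell-j}\tag{2}$$

*with real $f_{j,2\ell}$. More precisely:*

*(i) The polynomial (2) is an integral if and only if all the following expressions vanish:*

$$K_{j,2\ell}=2(\partial_xf_{j-1,2\ell}+\partial_yf_{j,2\ell})-(j+1)f_{j+1,2\ell-2}\,\partial_xV-(N-2\ell+2-j)f_{j,2\ell-2}\,\partial_yV.\tag{3}$$

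*(ii) The parts of any integral that are even and odd in $p$ are themselves integrals.*

*(iii) If all $K_{j,0}$ vanish, then the part of (2) of degree $N$ is*

$$F_0=\sum_{m+n\le N}A_{N-m-n,m,n}\,L_3^{N-m-n}p_1^mp_2^n\tag{4}$$

*with real constants $A_{N-m-n,m,n}$.*

**Proof.** The Poisson bracket of $F$ with $H$ is $2p\cdot\nabla F-\nabla V\cdot\nabla_pF$. This operation exchanges even and odd polynomials, which gives (ii). For $F$ as in (2), the coefficient of $p_1^jp_2^{N+1-2\ell-j}$ in the bracket is $K_{j,2\ell}$, which gives (i).

For (iii), iterate $\partial_yf_{j,0}=-\partial_xf_{j-1,0}$ down to $f_{-1,0}=0$ and up to $f_{N+1,0}=0$. The result is

$$\partial_y^{\,j+1}f_{j,0}=0,\qquad \partial_x^{\,N-j+1}f_{j,0}=0.$$

Hence $f_{j,0}$ is a polynomial, of degree at most $N-j$ in $x$. It follows that $F_0$ extends to the whole plane and that $F_0(x,0,p)=P(xp_2,p_1,p_2)$ for a real homogeneous polynomial $P$ of degree $N$. The equations $K_{j,0}=0$ say that $p\cdot\nabla F_0=0$, so $F_0$ is constant along lines of direction $p$. For $p_2\ne0$ this gives

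$$F_0(x,y,p)=F_0(x-yp_1/p_2,\,0,\,p)=P(L_3,p_1,p_2),$$

and (4) follows by continuity. Q.E.D.

## 3. Quantum integrals of order N

**Theorem 2** ([1]). *Up to an integral of lower order, a self-adjoint quantum integral of order $N$ is an operator*

$$X=\frac12\sum_{\ell=0}^{\lfloor N/2\rfloor}\sum_{j=0}^{N-2\ell}\{f_{j,2\ell},\,\hat p_1^j\hat p_2^{N-2\ell-j}\}\tag{5}$$

*with real $f_{j,2\ell}$. More precisely:*

*(i) The operator (5) commutes with $H$ if and only if all the expressions*

$$M_{j,2\ell}=K_{j,2\ell}-\hbar^2Q_{j,2\ell}\tag{6}$$

*vanish. Here $K_{j,2\ell}$ is given by (3), and*

$$\begin{aligned}
Q_{j,2\ell}={}&2\partial_x\phi_{j-1,2\ell}+2\partial_y\phi_{j,2\ell}+\Delta\phi_{j,2\ell-1}\\
&-\sum_{r=0}^{\ell-2}\sum_{m=0}^{2r+3}(-\hbar^2)^r\binom{j+m}{m}\binom{N-2\ell+2r+4-j-m}{2r+3-m}(\partial_x^m\partial_y^{2r+3-m}V)\,f_{j+m,2\ell-2r-4}\\
&-\sum_{n=1}^{2\ell-1}\sum_{m=0}^{n}(-\hbar^2)^{\lfloor (n-1)/2\rfloor}\binom{j+m}{m}\binom{N-2\ell+n+1-j-m}{n-m}(\partial_x^m\partial_y^{n-m}V)\,\phi_{j+m,2\ell-n-1}.
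\end{aligned}\tag{7}$$

*The function $\phi_{j,k}$ is zero unless $k\ge1$ and $0\le j\le N-k$. In that range, with $\epsilon\in\{0,1\}$,*

$$\phi_{j,2\ell-\epsilon}=\sum_{b=1}^{\ell}\sum_{m=0}^{2b-\epsilon}\frac{(-\hbar^2)^{b-1}}2\binom{j+m}{m}\binom{N-2\ell+2b-j-m}{2b-\epsilon-m}\partial_x^m\partial_y^{2b-\epsilon-m}f_{j+m,2\ell-2b}.\tag{8}$$

*In particular $Q_{j,0}=0$.*

*(ii) Every integral of order $N$, self-adjoint or not, is uniquely a sum $X+X'+i(Y+Y')$, where $X,Y$ have the form (5) and $X',Y'$ have that form with $N-1$ in place of $N$. All four operators are integrals. In the self-adjoint case $Y=Y'=0$.*

*(iii) The leading terms of an integral (5) lie in the enveloping algebra of $e(2)$. That is, $X=\hat P+\tilde X$, where*

$$\hat P=\frac12\sum_{m+n\le N}A_{N-m-n,m,n}\{\hat L_3^{N-m-n},\,\hat p_1^m\hat p_2^n\}\tag{9}$$

*with real constants $A_{N-m-n,m,n}$, and $\tilde X$ has the form (5) with $N-2$ in place of $N$.*

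In the arXiv text of [1], the last binomial coefficient of (7) has $+j$ in place of $-j$. Section 4.2 shows that this is a misprint.

We use multi-indices $\alpha=(\alpha_1,\alpha_2)$, and we now allow polynomials in $p$ to have complex functions as coefficients. Define the *symbol* $\sigma$ of an operator and the *symmetrization* $S$ of a polynomial by

$$\sigma\Big(\sum a_\alpha\hat p^\alpha\Big)=\sum a_\alpha p^\alpha,\qquad S\Big(\sum f_\alpha p^\alpha\Big)=\frac12\sum\{f_\alpha,\hat p^\alpha\}.$$

Thus (5) is $S(F)$ with $F$ as in (2). The complex conjugate of an operator is defined by $\bar A\psi=\overline{A\bar\psi}$. Since $\hat p_1,\hat p_2$ are self-adjoint and change sign under conjugation,

$$S(F)^\dagger=S(\bar F),\qquad \overline{S(F)}=S\big(\bar F(x,y,-p)\big).\tag{10}$$

**Lemma 1.** *Every differential operator $A$ equals $S(F)$ for exactly one polynomial $F$. The polynomials $F$ and $\sigma(A)$ have the same part of highest degree, and $A$ is self-adjoint if and only if $F$ is real.*

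**Proof.** The operator $\frac12\{f,\hat p^\alpha\}$ is $f\hat p^\alpha$ plus terms of lower order. So $\sigma(S(F))$ and $F$ have the same part of highest degree, and $S$ is injective. It is surjective by induction on the order, because $A-S(\sigma(A))$ has lower order than $A$. The last claim follows from (10) and injectivity. Q.E.D.

**Lemma 2.** *If $C$ is self-adjoint and $\operatorname{Re}\sigma(C)=0$, then $C=0$.*

**Proof.** If $C\ne0$, the part of highest degree of $\sigma(C)$ is nonzero, and it is real by Lemma 1. Q.E.D.

**Proof of Theorem 2.**

*Part (i).* Put $t=-i\hbar$. If an operator $A$ has symbol $a$ and $g$ is a function, the Leibniz rule reads

$$\sigma(\hat p\,A)=(p+t\nabla)a,\qquad \sigma(A\circ g)=\sum_\alpha\frac{t^{|\alpha|}}{\alpha!}(\partial^\alpha g)\,\partial_p^\alpha a,\tag{11}$$

where $\partial^\alpha=\partial_x^{\alpha_1}\partial_y^{\alpha_2}$. We abbreviate

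$$D_n=\sum_{|\alpha|=n}\frac1{\alpha!}\,\partial^\alpha\partial_p^\alpha,\qquad V_n=\sum_{|\alpha|=n}\frac{\partial^\alpha V}{\alpha!}\,\partial_p^\alpha .$$

Let $X=S(F)$ with $F$ as in (2). Applying (11) to each product $\hat p^\alpha\circ f_\alpha$ in $X$ gives

$$\sigma(X)=F+\frac12\sum_{n\ge1}t^nD_nF=F+t\,\Phi^o+t^2\Phi^e,\tag{12}$$

with the real polynomials

$$\Phi^o=\frac12\sum_{b\ge1}t^{2b-2}D_{2b-1}F,\qquad \Phi^e=\frac12\sum_{b\ge1}t^{2b-2}D_{2b}F.$$

Again by (11),

$$\sigma(HX)=\big((p+t\nabla)^2+V\big)\sigma(X),\qquad \sigma(XH)=\Big(p^2+V+\sum_{n\ge1}t^nV_n\Big)\sigma(X).$$

The self-adjoint operator $C=t^{-1}[H,X]$ therefore has the symbol

$$\sigma(C)=\Big(2p\cdot\nabla+t\Delta-\sum_{n\ge1}t^{n-1}V_n\Big)\big(F+t\,\Phi^o+t^2\Phi^e\big).\tag{13}$$

Everything on the right is real except $t$, which is purely imaginary. So $M=\operatorname{Re}\sigma(C)$ consists of the terms with even powers of $t$:

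$$M=2p\cdot\nabla F-V_1F-\hbar^2Q,\tag{14}$$

$$Q=2p\cdot\nabla\Phi^e+\Delta\Phi^o-\sum_{r\ge0}(-\hbar^2)^r\big(V_{2r+3}F+V_{2r+1}\Phi^e+V_{2r+2}\Phi^o\big).\tag{15}$$

By Lemma 2, $[H,X]=0$ if and only if $M=0$.

It remains to read off coefficients. Only the monomials $p_1^jp_2^{N+1-2\ell-j}$ occur in $M$. The first two terms of (14) are the Poisson bracket of Section 2, and they contribute $K_{j,2\ell}$. For the others we use, with $\alpha=(m,n-m)$,

$$\frac1{\alpha!}\partial_p^\alpha\big(p_1^{j+m}p_2^{d-j-m}\big)=\binom{j+m}{m}\binom{d-j-m}{n-m}p_1^jp_2^{d-n-j}.$$

- With $n=2b-\epsilon$ and $d=N-2\ell+2b$, this shows that the coefficient of $p_1^jp_2^{N-k-j}$ in $\Phi^e$ ($k$ even) or $\Phi^o$ ($k$ odd) is the function $\phi_{j,k}$ of (8). Hence $2p\cdot\nabla\Phi^e+\Delta\Phi^o$ gives the first line of (7).
- With $n=2r+3$ and $d=N-2\ell+2r+4$, the terms $V_{2r+3}F$ give the second line.
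- With $n=2r+1$ or $2r+2$, so that $r=\lfloor(n-1)/2\rfloor$, and $d=N-2\ell+n+1$, the remaining terms give the third line.

The coefficients of $M$ are thus exactly the $M_{j,2\ell}$.

*Part (ii).* By Lemma 1 the integral is $S(G)$ for a unique polynomial $G$ of degree $N$, and $G$ is real in the self-adjoint case. Since $H=H^\dagger=\bar H$, adjoints and conjugates of integrals are integrals. By (10), the vector space of polynomials whose symmetrizations are integrals is therefore invariant under complex conjugation and under $p\mapsto-p$. So it contains the even and odd parts of $\operatorname{Re}G$ and of $\operatorname{Im}G$. Their symmetrizations are the four required operators, and they are unique because $S$ is injective.

*Part (iii).* Since $Q_{j,0}=0$, part (i) gives $K_{j,0}=0$, so $F_0$ has the form (4). Define $\hat P$ by (9) with the same constants. It is self-adjoint, conjugation multiplies it by $(-1)^N$, and its symbol is $F_0$ plus terms of lower degree. By Lemma 1 and (10), $\hat P=S(G)$, where $G$ is real, has the parity of $N$, and equals $F_0$ up to terms of lower degree. Hence $\tilde X=S(F-G)$ has the stated form. Q.E.D.

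The linear compatibility condition of [1] is an immediate consequence.

**Corollary 1.** *If (2) is a classical integral or (5) is a quantum integral, then*

$$\sum_{j=0}^{N-1}(-1)^j\partial_x^{N-1-j}\partial_y^j\big[(j+1)f_{j+1,0}\,\partial_xV+(N-j)f_{j,0}\,\partial_yV\big]=0.$$

**Proof.** Apply $(-1)^j\partial_x^{N-1-j}\partial_y^j$ to $K_{j,2}=0$ or $M_{j,2}=0$, and sum over $j$. The terms containing the $f_{j,2}$ cancel in pairs. Each $Q_{j,2}$ is a linear combination of third derivatives of the coefficients of $F_0$. These coefficients are polynomials of degree at most $N$, so $N-1$ further derivatives annihilate $Q_{j,2}$. Q.E.D.

## 4. Special cases: N = 3 and N = 4

### 4.1. Case N = 3

Let $V=V(x)$ and $F=p_1^3+g(x)p_1$. Then $\Phi^o=g'/2$ and $\Phi^e=0$, so

$$M=(2g'-3V')p_1^2-gV'-\hbar^2\big(\tfrac12g'''-V'''\big).$$

For $g=\frac32V$ the condition $M=0$ becomes $\hbar^2V'''=6VV'$. This is the stationary Korteweg–de Vries equation, with the familiar Lamé solution $V=2\hbar^2\wp(x)$.

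### 4.2. Case N = 4

Let $F_0=L_3^4$ and $s=xp_1+yp_2$. The cubic part of $\Phi^o$ and the quadratic part of $\Phi^e$ are

$$\tfrac12D_1F_0=-6sL_3^2,\qquad \tfrac12D_2F_0=6s^2-18L_3^2 .$$

In particular $\phi_{1,1}=12xy^2-6x^3$ and $\phi_{1,2}=48xy$. This example settles two points about the statement of Theorem 2.

1. *The sign in (7).* Replacing $-j$ by $+j$ in the last binomial coefficient changes $Q_{1,4}$ by
$$-2\phi_{1,2}\,\partial_yV-5\phi_{1,1}\,\partial_y^2V-2\phi_{2,1}\,\partial_x\partial_yV.$$
For $V=x^2+y^2$ this equals $60x^3-312xy^2\neq0$. The equations with $+j$ would therefore exclude the integral $\hat L_3^4$ of the isotropic oscillator. The term $-48xyA_{400}\,\partial_yV$ of $Q_{1,4}$ in Section 4.3 of [1] agrees with the sign in (7).

2. *The meaning of (iii).* The cubic part of $Q$ is $12s(p_1^2+p_2^2)\ne0$. So $S(L_3^4)$ does not commute with the free Hamiltonian and is not itself in the enveloping algebra. The assertion about leading terms must allow an adjustment of the lower order terms, as it does here and in the proof in [1].

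## 5. Comparison with Weyl quantization

Nothing in this section is needed for the proofs above. Put $D=D_1$, so that $D_n=D^n/n!$. Since $D$ lowers the degree in $p$, power series in $D$ act on polynomials as finite sums. Equation (12) becomes

$$\sigma(S(F))=e^{-i\hbar D/2}\cos(\hbar D/2)F.\tag{16}$$

The Weyl symbol of an operator $A$ is $e^{i\hbar D/2}\sigma(A)$ (see [8]). That of $X$ is thus $W=\cos(\hbar D/2)F$, where the cosine is the known kernel of the symmetric ordering [10]. The Moyal formula gives the Weyl symbol of $C$ as

$$B=2p\cdot\nabla W-\sum_{r\ge0}(-\hbar^2/4)^rV_{2r+1}W,$$

and, up to normalization, the approach of [6, 7] yields the equations $B=0$.

These equations are more compact than (6), but both the unknowns and the equations differ from those of Theorem 2:

$$W=\cos(\hbar D/2)F,\qquad M=\cos(\hbar D/2)B.$$

A proof of Theorem 2 along this route needs the Moyal formula, the ordering relation (16), and then an expansion of both cosines to reach (7). Section 3 reaches (7) directly from the product (13).

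Formula (16) also gives the redundant equations in closed form. Write $C=S(G)$ with $G$ real and compare real and imaginary parts. The result is

$$\operatorname{Im}\sigma(C)=-\tan(\hbar D/2)\,M.$$

This is the dependence that [1] obtains from its second recursion. Related identities between commutators and anticommutators are studied in [11].

## 6. Conclusions

The quantum theorem follows from the Leibniz rule and from the fact that symmetrization preserves leading terms. That fact gives the anticommutator form with real coefficients, and it reduces $[H,X]=0$ to the real part of (13). The full system of determining equations is the single polynomial identity $M=0$, with $M$ given by (14) and (15).

Lemmas 1 and 2, the separation of parities and the derivation of (14) and (15) make no use of the number of variables. They hold without change for Schrödinger operators in Euclidean space of any dimension.
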